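\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,bm,enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\ii}{\mathbf i}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\Li}{\mathrm{Li}_2}
\newcommand{\cT}{\mathcal T}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\fq}{\mathfrak q}
\newcommand{\U}{\mathrm U_{q\tilde q}\mathfrak{sl}(2;\mathbb R)}

\begin{document}

\title{\bf Uniform and exact volume asymptotics for the $\U$ Turaev-Viro invariants of cusped $3$-manifolds}
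\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Liu, Ming, Sun, Wu and Yang proved that their Turaev-Viro type integral $\TV_b$ of a fixed geometrically triangulated cusped $3$-manifold decays at the rate of the hyperbolic volume as $b\to0^+.$ For every geometric triangulation, we extend this to an explicit sector of complex $b,$ with an expansion to all orders and factorial error bounds. Under a condition on the shapes, satisfied when all dihedral angles are at least $\pi/5,$ we prove two more results. The integral is exactly the Borel sum of its expansion, and after averaging in $b$ the volume asymptotics hold uniformly over all such manifolds, however large.
\end{abstract}

\tableofcontents

\section{Introduction}

The volume conjectures of Kashaev \cite{K} and Chen-Yang \cite{CY} predict that the volume of a hyperbolic $3$-manifold is the growth rate of its quantum invariants. The non-compact theories of Andersen-Kashaev \cite{AK} and Kashaev-Luo-Vartanov \cite{KLV} come with parallel predictions, in which sums become integrals and growth becomes decay. These statements concern one manifold at a time, and describe the invariant only in a limit.

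Following their work \cite{LMSWY1} on manifolds with geodesic boundary, Liu, Ming, Sun, Wu and Yang \cite{LMSWY} defined a state integral $\TV_b(M,\cT),$ $b\in(0,1),$ for a cusped hyperbolic $3$-manifold $M$ and an ideal triangulation $\cT$ supporting angle structures. Their main asymptotic result \cite[Theorem 1.6]{LMSWY} is that
\begin{equation}\label{old}
\lim_{b\to0^+}\pi b^2\log \TV_b(M,\cT)=-\Vol(M)
\end{equation}
when $\cT$ is geometric. Ge \cite{Ge} has since proved that geometric triangulations always exist. Ming and Wu \cite{MW} related the one-loop term to the adjoint Reidemeister torsion, and Wong \cite{W} obtained the volume and the torsion from the partition function of \cite{KLV}.

We address two questions that these results leave open. Does the asymptotic expansion determine $\TV_b$? And must $b$ shrink as $M$ becomes more complicated before (\ref{old}) is visible? The second question is delicate because the integrand changes sign and the dimension of the integral grows with $M.$ We approach both by making $b$ complex.

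The closest work on the first question is that of Fantini and Wheeler \cite{FW}. They proved conjectures of Garoufalidis, Gu and Mari\~no \cite{GGM} that express Borel sums through the one-dimensional state integrals of the knots $4_1$ and $5_2.$ They also determine the Stokes phenomenon, which we do not study. Our integrals have arbitrary dimension and the method is different. On the second question, we know of no earlier lower bound for these integrals that is uniform in the manifold.

\subsection{The invariants at complex $b$}

Let $V,$ $E$ and $T$ be the sets of cusps, edges and tetrahedra of $\cT.$ An angle structure assigns an angle $\theta_{\Delta,j}$ to the $j$-th pair of opposite edges of $\Delta\in T,$ $j\in\{1,2,3\}.$ Let $\cZ\subset(\R^3)^T$ be the space of vectors $(w_{\Delta,j})$ that sum to zero in each tetrahedron and around each edge, with its Euclidean measure. Put $Q=b+b^{-1}$ and $\hbar=b^2,$ and let $S_b$ be the double sine function.

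\begin{theorem}\label{formula}
Let $\boldsymbol\theta$ be an angle structure on $(M,\cT).$ Then, with the constant $c_\cT>0$ of (\ref{cT}),
\begin{equation}\label{angleint}
\TV_b(M,\cT)=\frac{c_\cT}{b^{|V|}}\int_{\cZ}\ \prod_{\Delta\in T}\prod_{j=1}^3S_b\Big(\frac{Q\theta_{\Delta,j}}\pi+\ii w_{\Delta,j}\Big)d\boldsymbol w.
\end{equation}
The right hand side converges absolutely and is holomorphic for $\re b>0.$
\end{theorem}

The triple product in (\ref{angleint}) is the tetrahedral weight of \cite{KLV}. A related formula, in terms of Jones functions, is announced in \cite[Section 1.3]{LMSWY}. From now on $\TV_b$ denotes the holomorphic extension, and
$$F(\hbar)\doteq b^{|V|}e^{\frac{\Vol(M)}{\pi b^2}}\TV_b(M,\cT),\qquad \hbar\in\C\smallsetminus(-\infty,0].$$

\begin{definition}\label{round}
Let $0\leqslant\beta_0\leqslant\frac\pi3.$ An ideal hyperbolic tetrahedron with dihedral angles $\theta_1,\theta_2,\theta_3$ is \emph{$\beta_0$-round} if
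$$\tan\beta_0\cdot\Big|\log\frac{\sin\theta_i}{\sin\theta_j}\Big|<\theta_k\quad\text{whenever }\{i,j,k\}=\{1,2,3\}.$$
It is \emph{round} if it is $\frac\pi4$-round, that is, if its three shape parameters satisfy $\big|\log|z|\big|<\arg z.$ A geometric triangulation has one of these properties if all its tetrahedra do.
\end{definition}

Every geometric triangulation is $\beta_0$-round for some $\beta_0>0.$ So the next theorem sharpens (\ref{old}) with no further hypothesis.

\begin{theorem}\label{sector}
Let $\cT$ be a $\beta_0$-round geometric triangulation of $M.$ There are real numbers $a_0>0,a_1,a_2,\dots$ and constants $C,b_0>0$ such that
\begin{equation}\label{gevrey}
\Big|F(\hbar)-\sum_{k<N}a_k\hbar^k\Big|\leqslant C^{N+1}N!\,|\hbar|^N
\end{equation}
for all $N\geqslant0,$ $0<|b|\leqslant b_0$ and $|\arg b|\leqslant\beta_0.$ In particular, (\ref{old}) holds as $b\to0$ in this sector.
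\end{theorem}

\subsection{Exact and uniform asymptotics}

As $-\log\sin\frac\pi5<\frac\pi5,$ a tetrahedron with all dihedral angles at least $\frac\pi5$ is round. A regular ideal octahedron is a union of four tetrahedra with angles $(\frac\pi2,\frac\pi4,\frac\pi4).$ Hence all manifolds glued from regular ideal tetrahedra or octahedra have round triangulations. Among them are the complements of the figure-eight knot, the Whitehead link, the Borromean rings and all fundamental shadow links \cite{CT}. Roundness passes to finite covers.

\begin{theorem}\label{borel}
Let $\cT$ be a round geometric triangulation of $M.$ Then $\widehat F(\xi)=\sum_ka_k\xi^k/k!$ converges near $0$ and continues analytically along $[0,\infty),$ and for every $b>0,$
$$\TV_b(M,\cT)=\frac{e^{-\frac{\Vol(M)}{\pi b^2}}}{b^{|V|+2}}\int_0^\infty e^{-\xi/b^2}\widehat F(\xi)\,d\xi.$$
\end{theorem}

In the next theorem, which is our main result, the constants do not depend on the manifold.

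\begin{theorem}\label{uniform}
Let $K$ be a compact set of shapes of ideal hyperbolic tetrahedra and let $\gamma\in(0,1).$ There are $C,b_0>0,$ depending only on $K$ and $\gamma,$ such that the following hold for all $b\in(0,b_0]$ and all geometrically triangulated $(M,\cT)$ with tetrahedra in $K.$
\begin{enumerate}[(1)]
\item $\log|F(b^2)/a_0|\leqslant C|T|b^{2\gamma}.$
\item If $|T|b^{2\gamma}\leqslant1,$ then $|F(b^2)/a_0-1|\leqslant C\big(|T|b^{2\gamma}\big)^{1/2}.$
\item If the tetrahedra in $K$ are round, then with no restriction on $|T|,$
$$\frac2b\int_{b/2}^b\Big|\log\big|F(s^2)/a_0\big|\Big|\,ds\leqslant C|T|b^{2\gamma}.$$
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor}
There are absolute constants $C,b_0>0$ such that, for every cusped hyperbolic $3$-manifold $M,$ every geometric triangulation $\cT$ of $M$ with all dihedral angles at least $\frac\pi5$ and every $b\in(0,b_0],$
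$$\frac2b\int_{b/2}^b\bigg|\frac{\pi s^2\log|\TV_s(M,\cT)|}{\Vol(M)}+1\bigg|\,ds\leqslant Cb^2\log\frac1b.$$
The same holds for any compact set $K$ of round shapes, with constants depending on $K.$
\end{corollary}

For instance, a single interval of values of $b$ recovers the volumes of all finite covers of the figure-eight knot complement to within one percent.

The link between the two theorems is that roundness gives control of $F$ on a sector of opening greater than $\pi$ in $\hbar.$ On such a sector, a sufficiently sharp upper bound forces a lower bound. This is the classical principle behind the uniqueness theorems of Watson and Carleman.

\subsection{What remains open}

One would like Theorem \ref{borel} and Theorem \ref{uniform} (3) for all geometric triangulations, and the latter without averaging. We do not prove this. Roundness enters through Lemma \ref{peak}, where it is the positivity of certain slopes at infinity, so removing it seems to require more than estimates on single tetrahedra. We also do not settle the conjecture of \cite{LMSWY} that $\TV_b(M,\cT)$ is independent of $\cT.$

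\section{Preliminaries}

Throughout, $c$ and $C$ are positive constants that may change from line to line. We write $b=|b|\kappa$ with $\kappa=e^{\ii\beta}.$

\subsection{Ideal tetrahedra and the Lobachevsky function}

The function $\Lambda(\vartheta)=-\int_0^\vartheta\log(2\sin x)dx$ extends holomorphically from $(0,\pi)$ to the domain $\C\smallsetminus\big((-\infty,0]\cup[\pi,\infty)\big),$ where
\begin{equation}\label{Lprime}
\Lambda'(\vartheta)=-\log\big(1-e^{2\ii\vartheta}\big)+\ii\Big(\vartheta-\frac\pi2\Big)\quad\text{and}\quad\Lambda''(\vartheta)=-\cot\vartheta.
\end{equation}
The logarithm is the principal one if $\im\vartheta>0$ or $0<\re\vartheta<\pi.$ An ideal tetrahedron $\Delta$ with angles $\theta_1,\theta_2,\theta_3$ has volume $\sum_j\Lambda(\theta_j).$ On the plane $H=\{w\in\R^3\mid w_1+w_2+w_3=0\},$ let
$$\fq_\Delta(w)=\frac\pi2\sum_{j=1}^3w_j^2\cot\theta_j.$$
This form is positive definite, since $\cot\theta_1+\cot\theta_3>0$ and $\sum_{i<j}\cot\theta_i\cot\theta_j=1.$

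If $\Delta$ has decorated edge lengths $x_1,\dots,x_6,$ with $x_j$ opposite to $x_{j+3},$ then the numbers $\sin\theta_j$ are proportional to $e^{(x_j+x_{j+3})/2}$ (see \cite[Section 2.1]{LMSWY}). In a geometric triangulation these lengths depend only on the edges of $\cT,$ so its angles satisfy
\begin{equation}\label{critical}
\sum_{\Delta,j}\Lambda'(\theta_{\Delta,j})w_{\Delta,j}=0\quad\text{for all }\boldsymbol w\in\cZ.
\end{equation}
This is the critical point equation of Casson and Rivin.

\subsection{The double sine function}

For $\re b>0$ and $0<\re z<\re Q,$ let
\begin{equation}\label{Sb}
\log S_b(z)=\int_{\R+\ii0}\frac{\sinh\big((\frac Q2-z)t\big)}{4t\sinh\frac{bt}2\sinh\frac t{2b}}dt\quad\text{and}\quad T_b(z)=e^{-\frac{\pi\ii}2\big(z^2-Qz+\frac{Q^2+1}6\big)}.
\end{equation}
The function $S_b(z)T_b(z)^{\mp1}$ is bounded for $\pm\im z\geqslant0,$ locally uniformly in $b$ and $\re z.$ (Split the numerator into exponentials, and move the contours across the origin, whose residue produces $T_b^{\pm1}.$) Hence
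\begin{equation}\label{Sbound}
|S_b(z)|\leqslant Ce^{\pi\re(z-\frac Q2)|\im z|}
\end{equation}
with the same uniformity.

We use three standard identities for $b>0$: the Fourier transformation formula, the $3$-$2$ relation and the Ramanujan formula. See \cite{FKV,Vo}, or \cite{Ip}, where they are written in terms of $e^{\frac{\pi\ii}2z(z-Q)}S_b(z).$ In the first two the contour is a vertical line. If $\re v>0$ and $0<\re a<\frac Q2-\re v,$ then
\begin{equation}\label{fourier}
\int\frac{S_b(v)}{T_b(v)}e^{2\pi\ii av}d\im v=S_b(a)e^{-\frac{\pi\ii}2a(a-Q)}.
\end{equation}
If $\sigma\in\R$ and $0<\re w<\re s<\frac Q2-\re w,$ then
\begin{equation}\label{32}
\begin{split}
\int S_b(w+\ii\sigma)S_b(w-\ii\sigma)S_b(s-w)&e^{-\frac{\pi\ii}2\big((s+w)^2-Q(s-w)+4\sigma^2\big)}d\im w\\
&=S_b(s+\ii\sigma)S_b(s-\ii\sigma).
\end{split}
\end{equation}
If $z_1+z_2+z_3=Q$ and all $\re z_j>0,$ then
\begin{equation}\label{rama}
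\int_\R S_b\Big(\frac{z_1}2+\ii s\Big)S_b\Big(\frac{z_1}2-\ii s\Big)e^{\pi(z_2-z_3)s}ds=S_b(z_1)S_b(z_2)S_b(z_3).
\end{equation}
By (\ref{Sbound}) and analytic continuation, (\ref{rama}) holds whenever $\re b>0,$ and $\R$ may be replaced by any horizontal line on which $\re(\frac{z_1}2\pm\ii s)>0.$

The next lemma is a form of the known expansion of $S_b$; compare \cite{GK} and \cite[Theorem 1.2]{FW}. We prove it because we need uniformity on the slanted strips
$$D_{\delta,\beta}=\{\vartheta\in\C\mid\delta\leqslant\re\vartheta+\tan\beta\,\im\vartheta\leqslant\pi-\delta\},$$
which are invariant under translation by $\ii\kappa\R.$

\begin{lemma}\label{expansion}
Let $\delta>0.$ For $|b|$ small, $|\beta|\leqslant\frac\pi3,$ $d\in[0,\pi]$ and $\vartheta\in D_{\delta,\beta},$
$$\log S_b\Big(\frac{\vartheta+\hbar d}{\pi b}\Big)=-\frac{\Lambda(\vartheta)}{\pi\hbar}-\Big(\frac d\pi-\frac12\Big)\Lambda'(\vartheta)+\sum_{k=1}^{N-1}\varrho_k\hbar^k+O\big(C^NN!|\hbar|^N\big)$$
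for all $N\geqslant1.$ Here $\varrho_k$ is $\Lambda^{(k+1)}(\vartheta)$ times a polynomial in $d,$ we have $|\varrho_k|\leqslant C^kk!,$ and the constants depend only on $\delta.$
\end{lemma}

\begin{proof}
For $0<\re\vartheta<\pi$ we have
$$-\Lambda(\vartheta)=\int_{\R+\ii0}\frac{\sinh((\pi-2\vartheta)p)}{4p^2\sinh\pi p}dp,$$
as both sides have second derivative $\cot\vartheta$ and vanish at $0$ and $\frac\pi2.$ The probability measure $dm(v)=dv/(4\cosh^2\frac v2)$ satisfies $\int e^{\ii tv}dm=\pi t/\sinh\pi t.$ So the substitution $t=2\pi bp$ in (\ref{Sb}) gives, for $b>0,$
\begin{equation}\label{average}
\log S_b\Big(\frac\vartheta{\pi b}+\frac b2\Big)=-\frac1{\pi\hbar}\int_{\overline\kappa\R}\Lambda\Big(\vartheta+\frac{\ii\hbar v}2\Big)dm(v).
\end{equation}
This is a version of Woronowicz's formula (see \cite{GK}). Writing $v=v'/b$ with $v'\in\R,$ we see that both sides are holomorphic on the connected set where $\re b>0$ and $0<\re\vartheta+\tan\beta\im\vartheta<\pi.$ Hence (\ref{average}) holds there.

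Apply (\ref{average}) at $\vartheta+\hbar(d-\frac\pi2),$ and expand $\Lambda$ at $\vartheta$ in the increment $\hbar(d-\frac\pi2+\frac{\ii v}2).$ The segments involved lie in $D_{\delta/2,\beta},$ where $|\Lambda^{(k)}|\leqslant C^kk!$ for $k\geqslant2$ by Cauchy's estimates for $\cot.$ The result follows from Taylor's formula, since on $\overline\kappa\R$ we have $\int dm=1,$ $\int v\,dm=0$ and $\int|v|^k|dm|\leqslant C^{k+1}k!.$
\end{proof}

\section{A Fourier integral for the ideal $\U$-$6j$ symbols}

In this section $b\in(0,1).$ For colors $\alpha_k=\frac Q2+\ii p_k,$ $p_k\in\R,$ $k\in\{1,\dots,6\},$ let $t_1,\dots,t_4$ be the sums of the $\alpha_k$ over the index sets $123,$ $156,$ $246,$ $345,$ and let $q_1,q_2,q_3$ be the sums over $1245,$ $1346,$ $2356.$ The ideal $6j$ symbol of \cite[Definition 1.1]{LMSWY} is
$$W_b=\frac{\prod_iT_b(2Q-t_i)^{1/2}}{\prod_{i,j}T_b(q_j-t_i)^{1/2}}\int\frac{\prod_iT_b(u-t_i)}{T_b(2Q-u)}\prod_jS_b(q_j-u)\,d\im u,$$
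where $\re u\in(\frac{11Q}6,2Q)$ is arbitrary and a square root halves the exponent in (\ref{Sb}). Let $Y_j=p_j+p_{j+3}.$

\begin{proposition}\label{6j}
Let $\theta_1,\theta_2,\theta_3>0$ have sum $\pi,$ and for $w\in H$ put $z_j=\frac{Q\theta_j}\pi+\ii w_j.$ Then
$$W_b=\frac12\int_H\prod_{j=1}^3S_b(z_j)e^{-\pi z_jY_j}\,dw_1dw_2.$$
\end{proposition}

\begin{proof}
If $|w_3|$ is the largest of the $|w_j|,$ then $\sum_j(\frac\pi2-\theta_j)|w_j|=\theta_2|w_1|+\theta_1|w_2|,$ and similarly in the other cases. So (\ref{Sbound}) gives
\begin{equation}\label{decay}
\Big|\prod_jS_b(z_j)\Big|\leqslant Ce^{-c|w|},
\end{equation}
even for complex $b,$ locally uniformly in $b$ and the angles. Thus the integral converges.

Let $p=\sum_jY_j$ and substitute $u=2Q+\ii p-\omega$ in the definition of $W_b.$ We have $\sum_i\im t_i=2p$ and $\im q_j=p-Y_{4-j}.$ When the exponents of the $T_b$'s are added, the terms $(\im t_i)^2$ cancel, and we get
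$$W_b=\int e^{-\frac{\pi\ii}2\mathcal E}\prod_jS_b(\omega-\ii Y_j)\,d\im\omega,\qquad 0<\re\omega<\frac Q6,$$
$$\mathcal E=2\sum_jY_j^2-p^2+3\omega^2-2\ii p\omega+Q\omega-\ii Qp-\frac{Q^2+1}6.$$
Adding $y$ to all $Y_j$ and $\ii y$ to $\omega$ adds $-2\ii Qy$ to $\mathcal E.$ So both sides of the proposition are multiplied by $e^{-\pi Qy},$ and we may assume $(Y_1,Y_2,Y_3)=(Y,\sigma,-\sigma).$ With $v=\omega-\ii Y,$ the formula becomes
$$W_b=e^{-2\pi\ii\sigma^2}\int\frac{S_b(v)}{T_b(v)}e^{-2\pi\ii\omega v}S_b(\omega+\ii\sigma)S_b(\omega-\ii\sigma)\,d\im\omega.$$

Let $0<\re s<\frac Q2,$ and take $\re\omega=\epsilon$ so small that $\epsilon<\re s<\frac Q2-2\epsilon.$ Multiply by $e^{2\pi sY}=e^{2\pi\ii s(v-\omega)}$ and integrate in $Y.$ In the variables $(\im v,\im\omega),$ the modulus of the integrand is a product of two functions of one variable, and both decay exponentially by (\ref{Sbound}). Integrating first in $v$ by (\ref{fourier}), and then in $\omega$ by (\ref{32}), we obtain
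$$\int_\R W_b\,e^{2\pi sY}dY=S_b(s+\ii\sigma)S_b(s-\ii\sigma).$$
Fourier inversion, with $s=\frac{z_1}2,$ gives
$$W_b=\frac12\int_\R S_b\Big(\frac{z_1}2+\ii\sigma\Big)S_b\Big(\frac{z_1}2-\ii\sigma\Big)e^{-\pi z_1Y}dw_1.$$
By Fourier inversion in (\ref{rama}), the product of these two double sine functions is equal to $\int_\R\prod_jS_b(z_j)\,e^{-\pi(z_2-z_3)\sigma}dw_2.$ This completes the proof.
\end{proof}

\section{Asymptotics of the tetrahedral weights}

For an ideal tetrahedron $\Delta$ with angles $\theta_1,\theta_2,\theta_3$ and for $w\in H,$ put $u=\ii\pi bw$ and
$$\varphi_\Delta(w)\doteq\prod_{j=1}^3S_b\Big(\frac{Q\theta_j}\pi+\ii w_j\Big)\exp\Big(\frac{\Lambda(\theta_j)+u_j\Lambda'(\theta_j)}{\pi\hbar}\Big)(2\sin\theta_j)^{\frac12-\frac{\theta_j}\pi}.$$
Let $\Phi_\Delta(u)=\sum_j\big(\Lambda(\theta_j+u_j)-\Lambda(\theta_j)-u_j\Lambda'(\theta_j)\big).$ By a \emph{Gevrey amplitude} we mean a function $g(u,\hbar),$ holomorphic in $u$ on a fixed complex ball, such that
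$$\Big|g(u,\hbar)-\sum_{k<N}g_k(u)\hbar^k\Big|\leqslant C^{N+1}N!|\hbar|^N\quad\text{and}\quad|g_N(u)|\leqslant C^{N+1}N!$$
for all $N\geqslant 0,$ with holomorphic $g_k$ independent of $\hbar.$ As is well known, products and exponentials of Gevrey amplitudes are Gevrey amplitudes.

\begin{proposition}\label{weight}
Let $K$ be a compact set of $\beta_0$-round shapes. There are $b_0,r_0>0$ such that the following hold uniformly for $\Delta\in K,$ $|\arg b|\leqslant\beta_0$ and $0<|b|\leqslant b_0.$
\begin{enumerate}[(1)]
\item For $|u|\leqslant r_0,$ we have $\varphi_\Delta(w)=e^{-\Phi_\Delta(u)/\pi\hbar}g_\Delta(u,\hbar),$ where $g_\Delta$ is a Gevrey amplitude whose leading coefficient is $1$ at $u=0.$
\item For $|u|\leqslant r_0,$ we have $\varphi_\Delta(w)=\exp\big(-\fq_\Delta(w)+bP_\Delta(w)+O(|b|^2(1+|w|^4))\big),$ where $P_\Delta$ is an odd polynomial of degree at most $3$ with bounded coefficients.
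\item For all $w\in H,$ we have $|\varphi_\Delta(w)|\leqslant C\exp\big(-c\min\{|w|^2,|w|/|b|\}\big).$
\end{enumerate}
\end{proposition}

The substance is in (3). By (\ref{rama}), it reduces to an inequality in one variable, which we prove first.

\subsection{The dilogarithm along a logarithmic spiral}

Let $z$ be a shape parameter of a $\beta_0$-round tetrahedron, let $\vartheta=\frac1{2\ii}\log z,$ and let $|\beta|\leqslant\beta_0.$ Consider the three numbers
\begin{equation}\label{twisted}
\arg z'-\tan\beta\,\log|z'|,\qquad z'\in\Big\{z,\frac1{1-z},\frac{z-1}z\Big\}.
\end{equation}
They are positive by Definition \ref{round}, and their sum is $\pi.$ The first equals $2(\re\vartheta+\tan\beta\im\vartheta).$ So the line $\vartheta+\ii\kappa\R$ meets the real axis in $(0,\frac\pi2),$ and we can define
$$\Gamma_\vartheta(r)=\re\Big(\overline\kappa^2\big(\Lambda(\vartheta+\ii\kappa r)-\Lambda(\vartheta)-\ii\kappa r\Lambda'(\vartheta)\big)\Big),\qquad r\in\R.$$
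This function is convex for $\beta=0,$ but not otherwise. Put $\mu(r)=\min\{r^2,|r|\}.$

\begin{lemma}\label{peak}
We have $\Gamma_\vartheta(r)\geqslant c\mu(r),$ uniformly for $|\beta|\leqslant\beta_0$ and for $z$ in a compact set of $\beta_0$-round shapes.
\end{lemma}

The proof relies on the following elementary fact.

\begin{lemma}\label{elementary}
For $0<\beta\leqslant\frac\pi3,$ let $f_\beta(\rho)=\im\big(\overline\kappa^2(e^{-\kappa\rho}-1)\big).$ Then $f_\beta(\rho)/\rho^2$ is positive and decreasing on $(0,\infty).$
\end{lemma}

\begin{proof}
Write $f=f_\beta$ and $\tau=\rho\cos\beta.$ Then
$$f=\sin2\beta-e^{-\tau}\sin(2\beta+\rho\sin\beta),\quad f'=e^{-\tau}\sin(\beta+\rho\sin\beta),\quad f''=-e^{-\tau}\sin(\rho\sin\beta).$$
As $f/\rho^2$ tends to $0$ at infinity, it suffices to show that $\rho f'<2f.$

On $[0,\pi/\sin\beta]$ the function $f$ is concave, vanishes at the left end and is positive at the right end. Hence $\rho f'\leqslant f<2f$ there for $\rho>0.$

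If $\rho\sin\beta\geqslant\pi,$ then $\cos\beta\geqslant\frac12$ gives $\rho\leqslant2\tau$ and $2\sin2\beta\geqslant\tan\beta\geqslant\pi/\tau.$ Therefore
$$2f-\rho f'\geqslant\frac\pi\tau-2(1+\tau)e^{-\tau}>0,$$
because $e^\tau\geqslant1+\tau+\frac{\tau^2}2+\frac{\tau^3}6\geqslant\tau(1+\tau).$
\end{proof}

\begin{proof}[Proof of Lemma \ref{peak}]
The value $\Gamma_\vartheta(r)$ is unchanged by $(\vartheta,\beta,r)\mapsto(\overline\vartheta,-\beta,-r).$ This replaces $z$ by $1/\overline z,$ a shape with the same three angles. So we may assume $r>0.$

Let $\zeta(r)=ze^{-2\kappa r}$ and $h(r)=-\im\big(\overline\kappa\log(1-\zeta(r))\big).$ By (\ref{Lprime}),
$$\Gamma_\vartheta'(r)=h(0)-h(r)\quad\text{and}\quad\Gamma_\vartheta''(r)=\frac{2\im\zeta(r)}{|1-\zeta(r)|^2}.$$
Here $h(0)>0,$ since it is $\cos\beta$ times the second number in (\ref{twisted}).

Let $r_1\in(0,\infty]$ be the first time at which $\zeta(r)$ is real. Up to that time $\Gamma_\vartheta$ is strictly convex, hence positive. If $\beta=0$ then $r_1=\infty.$ Otherwise put $x=\zeta(r_1).$ The quantity $\arg\zeta-\tan\beta\log|\zeta|$ is constant along the spiral and lies in $(0,\pi).$ Consequently $0<x<1$ if $\beta>0,$ and $-1<x<0$ if $\beta<0.$ After time $r_1$ the spiral stays in the unit disk, so the logarithm in $h$ is always the principal one. For $r=r_1+\frac\rho2$ with $\rho>0,$ we get
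$$\Gamma_\vartheta(r)-\Gamma_\vartheta(r_1)\geqslant-\int_{r_1}^rh=\frac12\im\Big(\overline\kappa^2\big(\Li(xe^{-\kappa\rho})-\Li(x)\big)\Big)=\frac12\sum_{n=1}^\infty(\pm1)^{n-1}|x|^n\frac{f_{|\beta|}(n\rho)}{n^2},$$
where $\pm$ is the sign of $\beta.$ By Lemma \ref{elementary}, the numbers $|x|^nf_{|\beta|}(n\rho)/n^2$ are positive and decrease with $n.$ So the sum is positive for either sign, and $\Gamma_\vartheta(r)>0$ for all $r>0.$

Finally, $\Gamma_\vartheta(r)/\mu(r)$ tends to $\frac12\Gamma_\vartheta''(0)>0$ as $r\to0$ and to $h(0)>0$ as $r\to\infty,$ uniformly in $(z,\beta).$ The result follows by compactness.
\end{proof}

\subsection{Proof of Proposition \ref{weight}}

\begin{proof}[Proof of Proposition \ref{weight}]
Part (1) is Lemma \ref{expansion} with $\vartheta=\theta_j+u_j$ and $d=\theta_j,$ since a small disk around $\theta_j$ lies in all the strips $D_{\delta,\beta}$ for a suitable $\delta.$ The same lemma with $N=1$ gives
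$$\log\varphi_\Delta(w)=-\frac{\Phi_\Delta(u)}{\pi\hbar}-\sum_j\Big(\frac{\theta_j}\pi-\frac12\Big)\big(\Lambda'(\theta_j+u_j)-\Lambda'(\theta_j)\big)+O(\hbar).$$
Expanding in $u=\ii\pi bw$ yields (2). Note that the quadratic term of $\Phi_\Delta(u)/\pi\hbar$ is the real form $\fq_\Delta(w),$ whatever the argument of $b.$

For (3), put $t=\pi|b|w,$ so that $u=\ii\kappa t,$ and number the angles so that $|t_1|$ is the largest of the $|t_j|.$ Let
$$\sigma=\frac12\log\frac{\sin\theta_2}{\sin\theta_3}\quad\text{and}\quad\vartheta_\pm=\frac{\theta_1}2\pm\ii\sigma.$$
The numbers $e^{2\ii\vartheta_\pm}$ are shape parameters of $\Delta$ and its mirror image, and $1-e^{2\ii\vartheta_+}=\frac{\sin\theta_1}{\sin\theta_2}e^{-\ii\theta_3}.$ By (\ref{Lprime}),
$$\Lambda'(\vartheta_\pm)=\log\frac{\sqrt{\sin\theta_2\sin\theta_3}}{\sin\theta_1}\mp\ii\frac{\theta_2-\theta_3}2.$$
This gives the first two of the following identities, valid whenever $u_1+u_2+u_3=0$:
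\begin{equation}\label{three}
\begin{split}
\ii\big(\Lambda'(\vartheta_+)-\Lambda'(\vartheta_-)\big)&=\theta_2-\theta_3,\\
\tfrac12\big(\Lambda'(\vartheta_+)+\Lambda'(\vartheta_-)\big)u_1-\sigma(u_2-u_3)&=\textstyle\sum_ju_j\Lambda'(\theta_j),\\
\Lambda(\vartheta_+)+\Lambda(\vartheta_-)-\sigma(\theta_2-\theta_3)&=\textstyle\sum_j\Lambda(\theta_j).
\end{split}
\end{equation}
By the first two, the sides of the third have the same differential as functions of the angles. They agree when $\theta_2=\theta_3$ by the duplication formula $\Lambda(2x)=2\Lambda(x)-2\Lambda(\frac\pi2-x),$ so the third holds as well.

Now apply (\ref{rama}) with $z_j=\frac{Q\theta_j}\pi+\ii w_j,$ on the horizontal line $s=\frac{\sigma+\kappa r}{\pi b},$ $r\in\R.$ On this line,
$$\frac{z_1}2\pm\ii s=\frac{\vartheta_\pm+\ii\kappa(\frac{t_1}2\pm r)+\frac{\hbar\theta_1}2}{\pi b}.$$
The lines $\vartheta_\pm+\ii\kappa\R$ lie in $D_{\delta,\beta}$ for a uniform $\delta>0.$ So the real parts above are positive, the contour is admissible, and Lemma \ref{expansion} applies with $d=\frac{\theta_1}2.$ As $\Lambda'$ grows linearly on $D_{\delta,\beta},$ the integrand is $\exp\big(-\frac{\Psi(r)}{\pi\hbar}+O(1+|t_1|+|r|)\big),$ where
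$$\Psi(r)=\sum_\pm\Lambda\Big(\vartheta_\pm+\ii\kappa\Big(\frac{t_1}2\pm r\Big)\Big)-(\theta_2-\theta_3+u_2-u_3)(\sigma+\kappa r).$$
The term $\overline\kappa^2(u_2-u_3)\kappa r$ is purely imaginary. Hence by (\ref{three}) and Lemma \ref{peak},
\begin{equation*}
\begin{split}
\re\Big(\overline\kappa^2\Big(\Psi(r)-\sum_j\big(\Lambda(\theta_j)+u_j\Lambda'(\theta_j)\big)\Big)\Big)&=\Gamma_{\vartheta_+}\Big(\frac{t_1}2+r\Big)+\Gamma_{\vartheta_-}\Big(\frac{t_1}2-r\Big)\\
&\geqslant c\big(\mu(t_1)+\mu(r)\big).
\end{split}
\end{equation*}
Since $|x|\leqslant1+\mu(x),$ the error term is absorbed for small $|b|,$ and
$$|\varphi_\Delta(w)|\leqslant\frac C{|b|}\int_\R e^{-c(\mu(t_1)+\mu(r))/|b|^2}dr\leqslant Ce^{-c\mu(t_1)/|b|^2}.$$
As $|t_1|\geqslant|b||w|,$ this proves (3).
\end{proof}

\section{The Turaev-Viro invariants as integrals over angle structures}

Let $A$ be the $|E|\times|V|$-matrix whose entry $A_{e,v}$ counts the ends of $e$ at $v,$ and let $X\subset\R^E$ be the orthogonal complement of $A(\R^V).$ For $\boldsymbol p\in\R^E,$ color each edge $e$ by $\frac Q2+\ii p_e.$ Let $W_b(\Delta,\boldsymbol p)$ and $Y_{\Delta,j}(\boldsymbol p)$ be the resulting $6j$ symbol and sums over opposite edges of $\Delta.$ By \cite[Formula (5.1)]{LMSWY},
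\begin{equation}\label{TVdef}
\TV_b(M,\cT)=\frac{\sqrt{\det(A^TA)}}{(2\pi b)^{|V|}}\int_Xe^{2\pi Q\sum_ep_e}\prod_{\Delta\in T}W_b(\Delta,\boldsymbol p)\,d\boldsymbol p.
\end{equation}
Let $B:\R^E\to H^T$ send $\boldsymbol p$ to the orthogonal projection of $(Y_{\Delta,j}(\boldsymbol p))$ to $H^T.$ Its kernel is $A(\R^V)$ by \cite[Lemma 5.1 and its proof]{LMSWY}, and $\cZ$ is the orthogonal complement of its image in $H^T.$ Let $J>0$ be the Jacobian of $B:X\to B(X),$ and define
\begin{equation}\label{cT}
c_\cT=\frac{\sqrt{\det(A^TA)}}{(4\pi)^{|V|}\,3^{|T|/2}\,J}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{formula}]
Let $G$ be the integrand of (\ref{angleint}), regarded as a function on $H^T.$ By (\ref{decay}) and Cauchy's estimates it is a Schwartz function. Let $\widehat G(\boldsymbol y)=\int_{H^T}G(\boldsymbol w)e^{-\ii\boldsymbol w\cdot\boldsymbol y}d\boldsymbol w.$

The angle sums around the edges give $\sum_{\Delta,j}\theta_{\Delta,j}Y_{\Delta,j}(\boldsymbol p)=2\pi\sum_ep_e,$ and the Euclidean measure on $H$ is $\sqrt3\,dw_1dw_2.$ So by Proposition \ref{6j}, the integrand of (\ref{TVdef}) is $(2\sqrt3)^{-|T|}\widehat G(\pi B\boldsymbol p).$ By Fourier inversion along $B(X),$
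$$\int_X\widehat G(\pi B\boldsymbol p)d\boldsymbol p=\frac{2^{|E|-|V|}}J\int_\cZ G(\boldsymbol w)d\boldsymbol w.$$
Since $|E|=|T|,$ this gives (\ref{angleint}). The last assertion follows from (\ref{decay}).
\end{proof}

Suppose now that $\cT$ is geometric and that $\boldsymbol\theta$ consists of its dihedral angles. Put $\fq(\boldsymbol w)=\sum_\Delta\fq_\Delta(w_\Delta),$ and let
\begin{equation}\label{a0}
I_0=\int_\cZ e^{-\fq(\boldsymbol w)}d\boldsymbol w\quad\text{and}\quad a_0=c_\cT I_0\prod_{\Delta,j}(2\sin\theta_{\Delta,j})^{\frac{\theta_{\Delta,j}}\pi-\frac12}.
\end{equation}
By (\ref{critical}), the linear terms in the exponents defining the $\varphi_\Delta$ cancel on $\cZ.$ Hence Theorem \ref{formula} reads
\begin{equation}\label{ratio}
\frac{F(\hbar)}{a_0}=\frac1{I_0}\int_\cZ\prod_{\Delta\in T}\varphi_\Delta(w_\Delta)\,d\boldsymbol w.
\end{equation}

\begin{lemma}\label{oneloop}
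If the tetrahedra of $\cT$ lie in a compact set $K$ of shapes, then $|\log a_0|\leqslant C|T|,$ with $C$ depending only on $K.$
\end{lemma}

\begin{proof}
We have $|V|\leqslant|E|=|T|$ as $A$ is injective, $\dim\cZ\leqslant2|T|,$ and $c|\boldsymbol w|^2\leqslant\fq(\boldsymbol w)\leqslant C|\boldsymbol w|^2.$ So only $\det(A^TA)$ and $J$ need attention. For a positive semi-definite integer matrix, the product of the non-zero eigenvalues is a positive integer, and is at most the exponential of the trace. Apply this to $A^TA$ and $9B^TB.$ Their traces are $O(|T|),$ because $A$ and $B$ have $O(|T|)$ rows, each of bounded length.
\end{proof}

\section{Asymptotics of $\TV_b(M,\cT)$}

\subsection{Proofs of Theorems \ref{sector} and \ref{borel}}

\begin{proof}[Proof of Theorem \ref{sector}]
Here the constants may depend on $\cT.$ Given Proposition \ref{weight}, the argument is the analytic method of stationary phase \cite{Sj}. Errors $O(e^{-c/|\hbar|})$ are harmless, since $e^{-c/|\hbar|}\leqslant N!(|\hbar|/c)^N.$

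Let $n=\dim\cZ,$ and substitute $\boldsymbol y=\pi b\boldsymbol w\in\kappa\cZ$ in (\ref{ratio}). By Proposition \ref{weight} (3), the complement of any fixed neighborhood of $\boldsymbol y=0$ contributes $O(e^{-c/|\hbar|}).$ Near $0,$ by Proposition \ref{weight} (1), the integrand is a Gevrey amplitude times $e^{-\Phi(\boldsymbol y)/\hbar},$ where
$$\Phi(\boldsymbol y)=\frac1\pi\sum_\Delta\Phi_\Delta(\ii y_\Delta)=\frac{\fq(\boldsymbol y)}{\pi^2}+O(|\boldsymbol y|^3).$$
Choose real linear coordinates on $\cZ$ in which the quadratic part is $\boldsymbol y\cdot\boldsymbol y.$ The holomorphic Morse lemma gives coordinates $\boldsymbol v=\boldsymbol y+O(|\boldsymbol y|^2)$ with $\Phi=\boldsymbol v\cdot\boldsymbol v.$ For $\boldsymbol y\in\kappa\R^n$ small, the function $\re(\overline\kappa^2\boldsymbol v\cdot\boldsymbol v)$ is at least $\frac12|\boldsymbol y|^2$ on the segment from $\boldsymbol y$ to $\boldsymbol v(\boldsymbol y).$ So by Stokes' theorem,
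$$F(\hbar)=b^{-n}\int_{\boldsymbol v\in\kappa\R^n,\ |\boldsymbol v|\leqslant r}e^{-|\boldsymbol v|^2/|\hbar|}g(\boldsymbol v,\hbar)\,d\boldsymbol v+O\big(e^{-c/|\hbar|}\big),$$
where $r>0$ is small and $g$ is a Gevrey amplitude on a larger ball.

Replace $g$ by $\sum_{k<N}g_k\hbar^k,$ and replace each $g_k$ by its Taylor polynomial of degree less than $2(N-k).$ The second replacement changes $g_k$ by at most $C^{N+1}k!|\boldsymbol v|^{2(N-k)}$ for $|\boldsymbol v|\leqslant r.$ The polynomial itself obeys the same bound for $|\boldsymbol v|\geqslant r,$ so we may also extend the integral to $\kappa\R^n.$ We have
$$|b|^{-n}\int_{\R^n}e^{-|\boldsymbol v|^2/|\hbar|}|\boldsymbol v|^{2j}d\boldsymbol v\leqslant C^{j+1}j!|\hbar|^j\quad\text{and}\quad k!(N-k)!\leqslant N!.$$
Hence the total error is at most $C^{N+1}N!|\hbar|^N.$ Odd monomials integrate to zero, and the remaining Gaussian integrals give $\sum_{k<N}a_k\hbar^k,$ with coefficients independent of $N$ and $\kappa.$ The leading coefficient is the number $a_0$ of (\ref{a0}). All $a_k$ are real, because for $b>0$ the substitution $\boldsymbol w\mapsto-\boldsymbol w$ conjugates the integrand of (\ref{angleint}).
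\end{proof}

\begin{proof}[Proof of Theorem \ref{borel}]
We use the Nevanlinna-Sokal theorem \cite{So}. Suppose that $F$ is holomorphic on the disk $\re\hbar^{-1}>R^{-1}$ and satisfies (\ref{gevrey}) there for all $N.$ Then $\widehat F$ converges near $0,$ continues analytically to a neighborhood of $[0,\infty),$ is $O(e^{\xi/R})$ on this ray, and $F(\hbar)=\hbar^{-1}\int_0^\infty e^{-\xi/\hbar}\widehat F(\xi)d\xi$ on the disk.

Let $R>0$ be arbitrary. On the disk we have $|\arg b|<\frac\pi4,$ so (\ref{gevrey}) holds on its part $|b|\leqslant b_0$ by Theorem \ref{sector}. On the rest $F$ is bounded, by Theorem \ref{formula}. As $|a_k|\leqslant C^{k+1}k!,$ the estimate (\ref{gevrey}) holds there too after enlarging $C.$ Taking $R>b^2$ gives the result.
\end{proof}

\subsection{Proof of Theorem \ref{uniform}}

In this subsection no constant depends on $(M,\cT).$ Parts (1) and (2) of the theorem are the case $\beta_0=0$ of the following proposition.

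\begin{proposition}\label{upper}
Let $K$ be a compact set of $\beta_0$-round shapes and let $\gamma\in(0,1).$ There are $C,b_0>0,$ depending only on $K,$ $\beta_0$ and $\gamma,$ with the following property. If $\cT$ is geometric with tetrahedra in $K,$ $|\arg b|\leqslant\beta_0,$ $0<|b|\leqslant b_0$ and $\eta=|T||b|^{2\gamma},$ then
$$|F(\hbar)/a_0|\leqslant e^{C\eta};\qquad\text{and}\qquad|F(\hbar)/a_0-1|\leqslant C\sqrt\eta\quad\text{if }\eta\leqslant1.$$
\end{proposition}

\begin{proof}
We use the Gaussian concentration inequality \cite[Theorem 5.5]{BLM}: if $f$ is an $L$-Lipschitz real function of a standard Gaussian vector and $\mathbb Ef=0,$ then $\mathbb Ee^{tf}\leqslant e^{t^2L^2/2}$ for all real $t.$

Let $R=|b|^{-(1-\gamma)/2},$ so that $|b|^2R^4=|b|^{2\gamma}.$ Let $\xi_\Delta(w)=bP_\Delta\big(w\min\{1,R/|w|\}\big).$ This function is odd, with Lipschitz constant at most $C|b|R^2.$ By Proposition \ref{weight} (2),
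\begin{equation}\label{small}
\varphi_\Delta(w)=\exp\big(-\fq_\Delta(w)+\xi_\Delta(w)+O(|b|^{2\gamma})\big)\quad\text{for }|w|\leqslant R.
\end{equation}
For $|w|>R$ and $|b|$ small, Proposition \ref{weight} (3) gives
\begin{equation}\label{large}
|\varphi_\Delta(w)|\leqslant Ce^{-cR|w|}\leqslant Ce^{-cR^2/2}e^{-|w|}\leqslant|b|^2\sum_{k=1}^\infty e^{-k}e^{-\fq_\Delta(w)/k^2}.
\end{equation}
The last step uses only the term with $k-1\leqslant|w|<k.$

For $S\subset T,$ let $I(S)$ be the part of the integral in (\ref{ratio}) where $|w_\Delta|>R$ exactly for $\Delta\in S.$ Given positive integers $\boldsymbol k=(k_\Delta)_{\Delta\in S},$ let $\fq_{\boldsymbol k}$ be obtained from $\fq$ by dividing $\fq_\Delta$ by $k_\Delta^2$ for each $\Delta\in S.$ By (\ref{small}) and (\ref{large}),
$$|I(S)|\leqslant e^{C\eta}|b|^{2|S|}\sum_{\boldsymbol k}e^{-\sum_Sk_\Delta}\int_\cZ\exp\Big(\re\sum_{\Delta\notin S}\xi_\Delta(w_\Delta)-\fq_{\boldsymbol k}(\boldsymbol w)\Big)d\boldsymbol w.$$

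We bound the last integral in two steps. First, $\sum_{\Delta\notin S}\xi_\Delta$ is odd, so it has mean zero for the Gaussian probability measure on $\cZ$ proportional to $e^{-\fq_{\boldsymbol k}}.$ By the Cauchy-Schwarz inequality, its Lipschitz constant for the norm $\sqrt{2\fq_{\boldsymbol k}}$ is at most $C|b|R^2\sqrt{|T|}=C\sqrt\eta.$ So the integral is at most $e^{C\eta}\int_\cZ e^{-\fq_{\boldsymbol k}}.$

Second, pass from $\fq$ to $\fq_{\boldsymbol k}$ one tetrahedron at a time. Each step changes the form on $\cZ$ by a form of rank at most $2,$ and the new form is at least $k_\Delta^{-2}$ times the old one. So it multiplies the Gaussian integral by at most $k_\Delta^2.$ As $\sum_kk^2e^{-k}<\infty,$ we conclude that
\begin{equation}\label{IS}
|I(S)|\leqslant e^{C\eta}\big(C|b|^2\big)^{|S|}I_0.
\end{equation}
Summing over $S$ gives $|F/a_0|\leqslant e^{C\eta}(1+C|b|^2)^{|T|},$ which proves the first assertion.

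Now let $\eta\leqslant1.$ By (\ref{IS}), the sets $S\neq\emptyset$ contribute $O(\eta)$ to $F/a_0.$ Let $\mathbb E$ refer to the probability measure $e^{-\fq}d\boldsymbol w/I_0,$ let $\xi=\sum_\Delta\xi_\Delta,$ and let $\mathcal A$ be the event that all $|w_\Delta|\leqslant R.$ Then $I(\emptyset)/I_0=\mathbb E\big(1_{\mathcal A}\,e^{\xi+O(\eta)}\big).$ Each $w_\Delta$ is a centered Gaussian vector of bounded covariance, so $\mathcal A$ fails with probability at most $C|T|e^{-cR^2}\leqslant C\eta.$ The concentration inequality for $\re\xi$ and $\im\xi$ gives $\mathbb E|\xi|^2\leqslant C\eta$ and $\mathbb Ee^{2|\xi|}\leqslant C.$ Therefore
$$|I(\emptyset)/I_0-1|\leqslant C\eta+C\,\mathbb E\big((|\xi|+\eta)e^{|\xi|}\big)\leqslant C\sqrt\eta.\qedhere$$
\end{proof}

For part (3) we need the following lemma from potential theory.

\begin{lemma}\label{carleman}
Let $p>1$ and let $I\subset(0,\infty)$ be a compact interval. Let $U$ be subharmonic on $\re\zeta>0,$ with $U(\zeta)\leqslant\epsilon(1+|\zeta|)^{-p}$ and with $xU(x)\to0$ as $x\to+\infty$ along the real axis. Then $\int_I|U(x)|dx\leqslant C\epsilon,$ where $C$ depends only on $p$ and $I.$
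\end{lemma}

\begin{proof}
Let $\Pi$ be the Poisson integral of the boundary function $(1+|y|)^{-p}.$ As $p>1,$ we have $\Pi(x)\leqslant C/x$ for $x>0.$ Since $U$ is bounded above, the maximum principle shows that the superharmonic function $v=\epsilon\Pi-U$ is non-negative. Also $\limsup_{x\to\infty}xv(x)\leqslant C\epsilon.$ By the Riesz and Herglotz representations, there are $\alpha\geqslant0$ and positive measures $\nu$ on $\R$ and $\nu'$ on the half-plane such that
$$v(x)=\alpha x+\int\frac x{x^2+y^2}d\nu(y)+\int\log\Big|\frac{x+\overline\omega}{x-\omega}\Big|d\nu'(\omega).$$
Multiply by $x$ and let $x\to\infty.$ Fatou's lemma gives $\alpha=0$ and $\nu(\R)+2\int\re\omega\,d\nu'\leqslant C\epsilon.$

The integral of the first kernel over $x\in I$ is bounded. The second kernel equals $\frac12\log\big(1+\frac{4x\re\omega}{|x-\omega|^2}\big),$ and its integral over $I$ is at most $C\re\omega.$ Indeed, this follows from $\log(1+t)\leqslant t$ if $\re\omega\leqslant\frac12\min I,$ and the integral is bounded uniformly in $\omega.$ Hence $\int_Iv\leqslant C\epsilon,$ and the lemma follows from $|U|\leqslant v+\epsilon\Pi.$
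\end{proof}

\begin{proof}[Proof of Theorem \ref{uniform} (3)]
By compactness, the shapes in $K$ are $\beta_0$-round for some $\beta_0\in(\frac\pi4,\frac\pi3].$ Put $\rho=\frac\pi{4\beta_0}<1.$ The assertion gets stronger as $\gamma$ increases, so we may assume $\rho<\gamma<1.$

Let $L=b^{-2},$ and for $\re\zeta>0$ put
$$\lambda=L\Big(\frac12+\zeta^{1/\rho}\Big)\quad\text{and}\quad U(\zeta)=\frac1{|T|}\log\big|F(1/\lambda)/a_0\big|.$$
Then $|\arg\lambda|<2\beta_0$ and $|\lambda|\geqslant cL(1+|\zeta|)^{1/\rho}.$ So for $b$ below a uniform threshold, Proposition \ref{upper} applies to $\hbar=1/\lambda.$ It shows that the subharmonic function $U$ satisfies
$$U(\zeta)\leqslant C|\lambda|^{-\gamma}\leqslant CL^{-\gamma}(1+|\zeta|)^{-\gamma/\rho}.$$
By Theorem \ref{sector}, $U(x)=O(x^{-1/\rho})$ as $x\to+\infty.$ The implied constant here does depend on $\cT,$ but we use only the consequence $xU(x)\to0.$

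Now apply Lemma \ref{carleman} with $p=\gamma/\rho$ and $I=[(\frac12)^\rho,(\frac72)^\rho].$ It gives $\int_I|U|\leqslant CL^{-\gamma}=Cb^{2\gamma}.$ As $x$ runs through $I,$ the number $s=\lambda^{-1/2}$ runs through $[\frac b2,b],$ and $|ds|/b$ is comparable to $dx.$ This completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The shapes with all angles at least $\frac\pi5$ form a compact set of round shapes. For any such set $K$ we have $\Vol(M)\geqslant c|T|$ and $|V|\leqslant|T|.$ The result follows from the identity
$$\pi s^2\log|\TV_s(M,\cT)|+\Vol(M)=\pi s^2\Big(\log\big|F(s^2)/a_0\big|+\log a_0+|V|\log\frac1s\Big),$$
together with Theorem \ref{uniform} (3) and Lemma \ref{oneloop}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AK} J. E. Andersen and R. Kashaev, \emph{A TQFT from quantum Teichm\"uller theory}, Comm. Math. Phys. 330 (2014), 887--934.

\bibitem{BLM} S. Boucheron, G. Lugosi and P. Massart, \emph{Concentration inequalities}, Oxford University Press, 2013.

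\bibitem{CY} Q. Chen and T. Yang, \emph{Volume conjectures for the Reshetikhin-Turaev and the Turaev-Viro invariants}, Quantum Topol. 9 (2018), 419--460.

\bibitem{CT} F. Costantino and D. Thurston, \emph{$3$-manifolds efficiently bound $4$-manifolds}, J. Topol. 1 (2008), 703--745.

\bibitem{FKV} L. Faddeev, R. Kashaev and A. Volkov, \emph{Strongly coupled quantum discrete Liouville theory. I: Algebraic approach and duality}, Comm. Math. Phys. 219 (2001), 199--219.

\bibitem{FW} V. Fantini and C. Wheeler, \emph{Summability for state integrals of hyperbolic knots}, arXiv:2410.20973.

\bibitem{GGM} S. Garoufalidis, J. Gu and M. Mari\~no, \emph{The resurgent structure of quantum knot invariants}, Comm. Math. Phys. 386 (2021), 469--493.

\bibitem{GK} S. Garoufalidis and R. Kashaev, \emph{Resurgence of Faddeev's quantum dilogarithm}, arXiv:2008.12465.

\bibitem{Ge} H. Ge, \emph{Geometric ideal triangulations of hyperbolic $3$-manifolds}, arXiv:2609.27635.

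\bibitem{Ip} I. Ip, \emph{Representation of the quantum plane, its quantum double, and harmonic analysis on $GL_q^+(2,\R)$}, Selecta Math. 19 (2013), 987--1082.

\bibitem{K} R. Kashaev, \emph{The hyperbolic volume of knots from the quantum dilogarithm}, Lett. Math. Phys. 39 (1997), 269--275.

\bibitem{KLV} R. Kashaev, F. Luo and G. Vartanov, \emph{A TQFT of Turaev-Viro type on shaped triangulations}, Ann. Henri Poincar\'e 17 (2016), 1109--1143.

\bibitem{LMSWY1} T. Liu, S. Ming, X. Sun, B. Wu and T. Yang, \emph{Turaev-Viro invariant from the modular double of $\mathrm U_q\mathfrak{sl}(2;\R)$}, arXiv:2508.05120.

\bibitem{LMSWY} T. Liu, S. Ming, X. Sun, B. Wu and T. Yang, \emph{$\U$ Turaev-Viro invariants for cusped $3$-manifolds}, arXiv:2608.16560.

\bibitem{MW} S. Ming and B. Wu, \emph{Adjoint Reidemeister torsion from hyperbolic gluing equations}, arXiv:2609.29299.

\bibitem{Sj} J. Sj\"ostrand, \emph{Singularit\'es analytiques microlocales}, Ast\'erisque 95 (1982).

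\bibitem{So} A. Sokal, \emph{An improvement of Watson's theorem on Borel summability}, J. Math. Phys. 21 (1980), 261--263.

\bibitem{Vo} A. Volkov, \emph{Noncommutative hypergeometry}, Comm. Math. Phys. 258 (2005), 257--273.

\bibitem{W} K. H. Wong, \emph{On the Kashaev-Luo-Vartanov partition function for cusped $3$-manifolds: asymptotics and a squared norm property}, arXiv:2609.33922.

\end{thebibliography}

\end{document}
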